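\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bI}{\mathbf I}
\newcommand{\bH}{\mathbf H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\ob}{\overline\omega}

\begin{document}

\title{Tate iterated integrals need not be Tate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
A Tate iterated integral is an iterated integral of forms $d\log f_i$ whose symbol satisfies an integrability condition in $K_2$. Goncharov conjectured that every such integral is a period of a variation of Hodge-Tate structures, and that integrable symbols describe these variations modulo constants.

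\vskip 2mm
We disprove both conjectures. They fail on every complex curve of genus $1,2,3$ or $4$, and on a dense set of curves of every positive genus. No condition on a bounded number of adjacent letters can repair them. The integrals we construct cannot be written through multiple polylogarithms of algebraic functions.

\vskip 2mm
We prove the two conjectures for rationally connected varieties. A third conjecture of Goncharov, comparing geometric and weakly geometric variations, is proved for all varieties. Finally, we show that the rigidity conjecture for the Bloch group holds if and only if Tate iterated integrals of length three on affine spaces reduce to trilogarithms of rational functions.
\end{abstract}

\section{Introduction and main results}

\subsection{Integrable symbols and Hodge-Tate symbols}

\paragraph{Two spaces of symbols.}
Let $U$ be a smooth connected quasi-projective complex variety with function field $K$. Multiplicative groups, $K$-groups and Bloch groups are tensored with $\Q$ throughout. Put $V=V(U):=\cO^*(U)/\C^*$.

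Following \cite{G}, a tensor ${\rm I}\in V^{\otimes n}$ is {\it integrable} if it is killed by each of the $n-1$ maps which project two adjacent factors to $K_2(K)/\{\C^*,K^*\}$. Such tensors form a space $\bI_n(U)$. For ${\rm I}\in\bI_n(U)$ the iterated integral $\int_a^z d\log({\rm I})$ is homotopy invariant \cite{Ch}. It is called a {\it Tate iterated integral}. We write $\bI_n(K)$ for the union of these spaces over all open subsets of $U$.

Two adjacent weight graded pieces of a variation of $\Q$-Hodge-Tate structures are glued by invertible analytic functions. The variation is {\it weakly geometric} if these functions are algebraic. Variations of geometric origin have this property; we understand that they form a tensor category closed under subquotients. Let $\cH^{\rm g}\subset\cH^{\rm wg}$ be the Hopf algebras of framed variations of these two kinds. A bar denotes the quotient by the ideal generated by constant variations of positive degree. The iterated coproduct gives the {\it reduced symbol} $\overline S:\overline{\cH}^{\rm wg}_n\to V^{\otimes n}$.

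\begin{definition}
The image of $\overline S$ is the space $\bH_n(U)$ of {\rm Hodge-Tate symbols}. A symbol on $U$ is {\rm potentially Hodge-Tate} if its pull back under some dominant morphism $U'\to U$ lies in $\bH_n(U')$.
\end{definition}

Section 3 of \cite{G} contains three conjectures.

\begin{itemize}
\item[A.] (Conjecture 3.5 and Section 1.3 of \cite{G}.) Every Tate iterated integral is a period of a Hodge-Tate variation of geometric origin.
\item[B.] (Conjecture 3.12.) The map $\overline{\cH}^{\rm g}\to\overline{\cH}^{\rm wg}$ is an isomorphism.
\item[C.] (Conjecture 3.13.) The map $\overline S$ identifies $\overline{\cH}^{\rm wg}_n$ with $\bI_n(U)$.
\end{itemize}

Each of A and C implies that $\bI_n(U)\subset\bH_n(U)$, see Lemma \ref{periods}. By the same lemma, the integral of a symbol which is not potentially Hodge-Tate is not a polynomial, with complex coefficients, in logarithms and multiple polylogarithms of algebraic functions.

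\paragraph{The counterexamples.}
Below $X$ is a smooth projective curve of positive genus.

\begin{theorem}\label{T1}
Suppose that $\C(X)=\C(x,y)$ and that $p(x)=q(y)=:v$ for nonconstant rational functions $p,q$. Let $n\geq3$. For all but finitely many $c\in\C$, and for all $b$ outside a nowhere dense subset of $\C$ depending on $c$, the integrable symbol
\begin{equation}\label{word}
(x-c)\otimes\underbrace{v\otimes\dots\otimes v}_{n-2}\otimes\,(y-b)
\end{equation}
is not potentially Hodge-Tate. Both of its subwords of length $n-1$ are Hodge-Tate.
\end{theorem}

So for every $k$ there is a symbol which is not Hodge-Tate although any $k$ consecutive letters of it form a Hodge-Tate symbol.

\vskip 2mm
{\bf Example}. On an elliptic or hyperelliptic curve $y^2=p(x)$, for general $b$ and $c$, the Tate iterated integral
$$
\int d\log(x-c)\circ d\log p(x)\circ d\log(y-b)
$$
is not a period of a weakly geometric Hodge-Tate variation.

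\vskip 2mm
In length three the obstruction is a regulator. For a holomorphic $1$-form $\omega$ on $X$ set
\begin{equation}\label{reg}
R(f\otimes v\otimes g,\ \omega):=\int_X\log|f|^2\,\log|g|^2\ d\log v\wedge\ob .
\end{equation}
We will see that (\ref{reg}) is well defined on $\bI_3(\C(X))$ and kills the potentially Hodge-Tate symbols. We view $R$ as a map to the space of antilinear functionals on $H^0(X,\Omega^1)$.

\begin{theorem}\label{T2}
Suppose that $X$ has a map of degree $2$ or $3$ to $\PP^1$. Then the image of $R$ spans its target over $\R$. The quotient of $\bI_3(\C(X))$ by the potentially Hodge-Tate symbols in it has uncountable dimension.
\end{theorem}

\begin{corollary}\label{C1}
Conjectures A and C fail in every length $n\geq3$ on a suitable open subset of any variety dominating a curve of genus $1,2,3$ or $4$. For every $g\geq1$ they fail on open subsets of a set of curves which is dense in $\mathcal M_g(\C)$.
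\end{corollary}

One might blame the failure on the constants, which the definition of integrability discards. Keeping them does not help.

\begin{theorem}\label{T3}
Let $E$ be an elliptic curve over $\Q$ and $K=\C(E)$. There is a tensor in $(K^*)^{\otimes3}$ with zero projections to $K_2(K)\otimes K^*$ and $K^*\otimes K_2(K)$ whose class modulo constants is not potentially Hodge-Tate.
\end{theorem}

\paragraph{What remains true.}

\begin{theorem}\label{T4}
Let $\overline U$ be a smooth projective compactification of $U$.

a) Conjecture B holds, and $\overline S$ is an isomorphism of $\overline{\cH}^{\rm wg}_n$ onto $\bH_n(U)$.

b) If $H^1(\overline U,\Q)=0$, then Conjecture A holds for $U$.

c) If ${\rm CH}_0(\overline U)=\Z$, for instance if $\overline U$ is rationally connected, then Conjecture C holds for $U$.
\end{theorem}

On an affine space one can ask for more, namely for a formula involving rational functions only. Recall that ${\rm Li}_3(f)$ has the symbol $-(1-f)\otimes f\otimes f$. Let $B(L)$ be the Bloch group of a field $L$. The rigidity conjecture predicts that $B(L)=B(\C)$ for every function field $L$ over $\C$.

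\begin{theorem}\label{T5}
Let $K=\C(x_1,\dots,x_m)$, $m\geq1$. The following are equivalent.

i) The space $\bI_3(K)$ is spanned by shuffle products of shorter integrable symbols and by the symbols $(1-f)\otimes f\otimes f$ with $f\in K$.

ii) $B(L)=B(\C)$ for every function field $L/\C$ of transcendence degree $m-1$.
\end{theorem}

\subsection{Earlier work and open questions}

Goncharov proved Conjecture A for rational varieties, and observed that for $n\leq2$ it holds on any variety \cite{G}. Thus the length three in our examples is minimal. Since Grassmannians are rational, the Grassmannian polylogarithms of \cite{G} are not affected; they were expressed through multiple polylogarithms in \cite{CGR}.

\vskip 2mm
i) The closest earlier example is due to Brown and Duhr \cite{BD}. They found a double integral of $d\log$ forms on a curve which is not polylogarithmic. Its symbol is not integrable in the above sense, so it does not bear on Conjectures A and C.

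\vskip 2mm
ii) An integral of the shape (\ref{reg}) appears in Goncharov's formula for the regulator on $K_4$ of a curve \cite{G1}. Theorem \ref{T3} rests on that formula and on Beilinson's theorem on modular curves \cite{B}. Theorems \ref{T1} and \ref{T2} need no arithmetic input.

\vskip 2mm
iii) The single-valued functions of Section 2 come from a standard construction with period matrices; for the punctured line see \cite{Br}. Theorem \ref{T4} is an application of the theorems of Hain and Zucker \cite{HZ} and of Bloch and Srinivas \cite{BS}. Theorem \ref{T5} uses the homotopy invariance theorems of Suslin \cite{Su} and Rudenko \cite{R}.

\vskip 2mm
Our results stop short of the central conjectures of Goncharov's program \cite{G2}, which describe mixed Tate motives over a field by polylogarithms. For number fields see \cite{GR}, \cite{KRS}. For function fields we neither prove nor disprove them. We also do not prove the rigidity conjecture, and we do not know whether Conjecture A fails on a very general curve of genus $g\geq5$.

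\paragraph{The structure of the paper.}
Section 2 derives a necessary condition for a symbol on a curve to be Hodge-Tate. Section 3 constructs integrable symbols violating it. Theorems \ref{T4} and \ref{T5} are proved in Section 4.

\section{Properties of Hodge-Tate symbols}

\subsection{Period matrices}

Let $\cV$ be a weakly geometric Hodge-Tate variation on $U$. Its holomorphic bundle is the direct sum of the subbundles $F^p\cap W_{2p}$, each of which projects isomorphically onto the constant bundle ${\rm gr}^W_{2p}$. Choose rational bases of the graded pieces, multiply them by $(2\pi i)^p$, and lift. We get a global holomorphic frame $\sigma_\alpha$. Write $p(\alpha)$ for the degree of $\sigma_\alpha$.

By Griffiths transversality, $\nabla\sigma_\beta=\sum_\alpha\sigma_\alpha\Omega_{\alpha\beta}$ with $\Omega_{\alpha\beta}=0$ unless $p(\beta)=p(\alpha)+1$. In the latter case $\Omega_{\alpha\beta}=d\log u_{\alpha\beta}$, where $u_{\alpha\beta}\in\cO^*(U)$ is the corresponding extension class. If $p(\beta)-p(\alpha)=n$, the reduced symbol of the framing $(\alpha,\beta)$ is
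\begin{equation}\label{sym}
w_{\alpha\beta}=\sum_{\gamma_1,\dots,\gamma_{n-1}}u_{\alpha\gamma_1}\otimes u_{\gamma_1\gamma_2}\otimes\dots\otimes u_{\gamma_{n-1}\beta}.
\end{equation}
The opposite convention for the order of the factors gives the same space $\bH_n$, as one sees by passing to the dual variation. Formula (\ref{sym}) shows that Hodge-Tate symbols are stable under pull back, and that
\begin{equation}\label{dec}
\bH_n\subset\bH_{k}\otimes\bH_{n-k},\qquad 0\leq k\leq n .
\end{equation}

Let $\Pi$ be the {\it period matrix}, expressing the frame $\sigma$ in a multivalued flat rational frame adapted to $W$. It is block triangular with constant diagonal blocks, and $d\Pi=\Pi\,\Omega$. Hence
\begin{equation}\label{per}
\Pi(z)=\Pi(a)\sum_{r\geq0}\int_a^z\underbrace{\Omega\circ\dots\circ\Omega}_{r}.
\end{equation}
Call a $\C$-linear combination of entries of such matrices a {\it Hodge-Tate function}. These functions form an algebra. Logarithms and multiple polylogarithms are Hodge-Tate functions on the spaces $\mathcal M_{0,k}$. So any polynomial in their values at algebraic functions on $U$ is a Hodge-Tate function on some $U'$ dominating $U$.

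\begin{lemma}\label{periods}
Let ${\rm I}\in\bI_n(U)$. The function $\int_a^zd\log({\rm I})$ is a Hodge-Tate function if and only if ${\rm I}\in\bH_n(U)$.
\end{lemma}

{\bf Proof}. By (\ref{per}), the Hodge-Tate functions are exactly the integrals of the elements of $\bigoplus_r\bH_r\otimes\C$. A homotopy invariant iterated integral determines its tensor. Indeed, if $r$ is the top length occurring in the tensor, the value of the integral on $(\gamma_1-1)\cdots(\gamma_r-1)$, where $\gamma_i\in\pi_1(U,a)$, is the pairing of the top component with $\gamma_1\otimes\dots\otimes\gamma_r$; and the map $V\otimes\C\to H^1(U,\C)$ is injective. It remains to note that $V^{\otimes n}\cap(\bH_n\otimes\C)=\bH_n$. \hfill$\square$

\subsection{An obstruction on curves}

Let $U$ be an open subset of a smooth projective curve $X$, and $a\in U$. Denote by $\mathcal A$ the algebra of complex valued real analytic functions on $U$ which near each puncture are bounded by a power of $|\log|z||$, where $z$ is a local coordinate. Suppose that $h\in\mathcal A$, and that $\partial h$ is an $\mathcal A$-linear combination of forms $d\log u$. Then for every holomorphic $1$-form $\omega$ on $X$
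\begin{equation}\label{stokes}
\int_X\partial h\wedge\ob=0 .
\end{equation}
This is the Stokes formula for $h\ob$: a circle of radius $\varepsilon$ around a puncture contributes $O(\varepsilon|\log\varepsilon|^k)$.

\begin{lemma}\label{sv}
There is a unique linear map $w\mapsto s_w$ from $\bigoplus_n\bH_n(U)$ to $\mathcal A$ such that $s_1=1$ and, for $w=\sum_i w_i\otimes u_i\in\bH_n$ with $n\geq1$, $w_i\in\bH_{n-1}$, $u_i\in V$,
$$
\partial s_w=\sum_i s_{w_i}\,d\log u_i,\qquad s_w(a)=0 .
$$
In particular, for every such $w$ and every holomorphic $\omega$,
\begin{equation}\label{obs}
\sum_i\int_X s_{w_i}\,d\log u_i\wedge\ob=0 .
\end{equation}
\end{lemma}

{\bf Proof}. We use induction on $n$. Two solutions for the same $w$ differ by an antiholomorphic function of logarithmic growth. It extends to $X$ and vanishes at $a$, so it is zero. Therefore it is enough to find a solution for each of the spanning elements (\ref{sym}).

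Monodromy multiplies $\Pi$ on the left by a rational matrix. So $N=\overline\Pi^{\,-1}\Pi$ is single-valued. Its entries lie in $\mathcal A$ by (\ref{per}). The matrix $M=N(a)^{-1}N$ is block unitriangular, equals the identity at $a$, and satisfies $\partial M=M\Omega$. By induction, $M_{\alpha\beta}$ is a solution for $w_{\alpha\beta}$. Formula (\ref{obs}) follows from (\ref{stokes}). \hfill$\square$

\paragraph{Length three.}
Let $K=\C(X)$, and consider first the integral
$$
r(v,g):=\int_X\log|g|^2\,d\log v\wedge\ob .
$$
By (\ref{stokes}) it is skew-symmetric, and so vanishes if $v$ or $g$ is constant. It vanishes for $g=1-v$ as well, since the trace of $\omega$ under $v:X\to\PP^1$ is a holomorphic form on $\PP^1$, hence zero. Thus $r$ factors through $K_2(K)/\{\C^*,K^*\}$.

Choose a $\Q$-linear map $f\mapsto\ell(f)$ on $K^*/\C^*$ such that $\ell(f)-\log|f|^2$ is a real constant. Define $R$ on $(K^*/\C^*)^{\otimes3}$ by (\ref{reg}), with $\ell$ in place of $\log|\cdot|^2$. Adding a linear functional to $\ell$ changes $R({\rm I},\omega)$ by values of $r$ on contractions of ${\rm I}$ in the first or the last factor. So on $\bI_3(K)$ the map $R$ is independent of $\ell$. For the same reason, if ${\rm I}$ comes from a tensor as in Theorem \ref{T3}, we may compute $R$ from that tensor with the true logarithms.

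\begin{lemma}\label{Rzero}
The map $R$ vanishes on potentially Hodge-Tate symbols.
\end{lemma}

{\bf Proof}. By restriction we may assume that the dominating variety is a curve. Extend $\ell$ to its function field. Pulling back ${\rm I}$ and $\omega$ multiplies $R$ by the degree. So we may assume that ${\rm I}\in\bH_3(U)$.

Write ${\rm I}=\sum_iw_i\otimes g_i$ with $w_i=\sum_jf_{ij}\otimes v_{ij}\in\bH_2$. Apply (\ref{stokes}) to $\sum_is_{w_i}\ell(g_i)$ and subtract (\ref{obs}). We get
$$
\sum_{i,j}\int_Xs_{f_{ij}}\,\ell(g_i)\,d\log v_{ij}\wedge\ob=0 .
$$
Since $s_f=\ell(f)-\ell(f)(a)$, this says that $R({\rm I},\omega)$ is the value of $r$ on the tensor $\sum\ell(f_{ij})(a)\,v_{ij}\otimes g_i$. By (\ref{dec}) this tensor lies in $\bH_2\otimes\R$. There $r$ vanishes by (\ref{obs}) and skew-symmetry. \hfill$\square$

\section{Integrable symbols which are not Hodge-Tate}

We use one identity in $K_2$. For distinct elements $z,b,c$ of a field, the fractions $\frac{z-c}{b-c}$ and $\frac{z-b}{c-b}$ add up to $1$. Expanding the Steinberg relation, we get modulo torsion
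\begin{equation}\label{BT}
\{z-c,\,z-b\}=\{b-c,\,z-b\}-\{b-c,\,z-c\}.
\end{equation}
In particular $K_2(\C(t))=\{\C^*,\C(t)^*\}$. So two adjacent letters which lie in a common rational subfield always satisfy the integrability condition.

\subsection{Proof of Theorem \ref{T1}}

The first $n-1$ letters of (\ref{word}) lie in $\C(x)$, and the last $n-1$ lie in $\C(y)$. Hence the symbol is integrable. Its two subwords of length $n-1$ are pulled back from punctured lines, so they are Hodge-Tate by \cite[Theorem 3.4]{G}.

Fix a holomorphic form $\omega\neq0$. Choose $P\in X$ such that:

\begin{itemize}
\item $b_0:=y(P)$ is finite and is not a critical value of $y$;
\item on the fiber $y^{-1}(b_0)$ the function $x$ is finite and injective, and $v\neq0,\infty$;
\item $dv$ and $\omega$ do not vanish at $P$.
\end{itemize}
This excludes finitely many points. Put $c=x(P)$.

\paragraph{The obstruction as a function of $b$.}
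Let $U_0\subset X$ be the set where $x-c$ and $v$ are invertible. Choose a base point in $U_0$, and let $h_j$ be the function attached by Lemma \ref{sv} to $(x-c)\otimes v^{\otimes j}$. Then
\begin{equation}\label{ladder}
h_0=\log|x-c|^2+{\rm const},\qquad\partial h_j=h_{j-1}\,d\log v .
\end{equation}
Put $h=h_{n-2}$ and
$$
\Phi(b):=\int_Xh\,\frac{dy}{y-b}\wedge\ob .
$$

We claim that $\Phi(b)=0$ if (\ref{word}) is potentially Hodge-Tate. Suppose that it becomes Hodge-Tate on an open subset of a curve $X'$ covering $X$. Lemma \ref{sv} on $X'$, with any base point, gives functions $h_j'$ which also satisfy (\ref{ladder}). By induction on $j$, the difference $h_j'-h_j$ is a polynomial in $\log|v|$, since an antiholomorphic function of logarithmic growth is constant. In particular it is a function of $y$. Such a function does not contribute to the integral, because the trace of $\omega$ under $y$ is zero. So (\ref{obs}) on $X'$ reads $\deg(X'/X)\,\Phi(b)=0$.

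\paragraph{The obstruction is nonzero.}
Write the trace of $h\ob$ under $y$ as $m(y)\,d\overline y$. The function $m$ is real analytic outside a finite set, and
$$
\Phi(b)=\int_\C\frac{m(y)}{y-b}\,dy\wedge d\overline y .
$$
By the Cauchy--Pompeiu formula, outside this finite set $\partial\Phi/\partial\overline b$ is a nonzero constant multiple of $m(b)$. Hence $\Phi$ is real analytic there. It remains to show that $m$ is not identically zero.

Near $b_0$ the function $m$ is a sum over the branches of $y^{-1}$. All points of $y^{-1}(b_0)$ other than $P$ lie in $U_0$, so their branches give real analytic terms. If $m=0$, then $h$ extends real analytically to $P$, since $\omega(P)\neq0$. The operator $\partial/d\log v$ is regular at $P$. Applying it $n-2$ times, we find from (\ref{ladder}) that $\log|x-c|^2$ is bounded near $P$. This contradiction completes the proof. \hfill$\square$

\subsection{Proof of Theorem \ref{T2} and Corollary \ref{C1}}

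Let $t:X\to\PP^1$ have degree $d\in\{2,3\}$. Put $F=\C(t)$ and $K=\C(X)=F(\theta)$.

\paragraph{A relation in $K_2$.}
Let $\pi(z)\in F[z]$ be the minimal polynomial of $\theta$. Choose a monic polynomial $A(z)$ of degree $d$, with all roots in $F$, such that $\deg(A-\pi)\leq1$. For $d=2$ any $A$ will do; for $d=3$ we only have to prescribe the sum of the roots. Then $Q:=A/(A-\pi)$ is a nonconstant rational function of $z$, and
$$
Q(z)=u\prod_i(z-c_i)^{n_i},\qquad u\in F^*,\quad c_i\in F,\qquad Q(\theta)=1 .
$$
For a general $b\in\C$ consider
$$
J_b:=Q(b)\otimes(\theta-b)-\sum_in_i\,(b-c_i)\otimes(\theta-c_i).
$$
By (\ref{BT}) its image in $K_2(K)$ is $\{Q(\theta),\theta-b\}=0$. All first letters of $J_b$ lie in $F$. Therefore
$$
{\rm I}_{b,c}:=(t-c)\otimes J_b\ \in\ \bI_3(K)\qquad\mbox{for every }c\in\C .
$$

\paragraph{Its regulator.}
Fix $\omega\neq0$. Choose $\ell$ so that $\ell(t-c)=\log|t-c|^2$ for all $c$. Write $J_b=\sum_jv_j\otimes g_j$, and let $\mu$ be the trace under $t$ of the real $2$-form ${\rm Re}\sum_j\ell(g_j)\,d\log v_j\wedge\ob$. Then
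\begin{equation}\label{pot}
{\rm Re}\,R({\rm I}_{b,c},\omega)=\int_\C\log|t-c|^2\,\mu .
\end{equation}
Outside a finite set, this is a smooth function of $c$ whose Laplacian is a nonzero constant multiple of the density of $\mu$. We show that $\mu\neq0$ for a suitable $b$.

Take a general point $P\in X$, and put $t_0=t(P)$, $b=\theta(P)$. Then $t$ is unramified over $t_0$. The functions $v_j$ and $\theta-c_i$ are invertible on the fiber over $t_0$. The function $\theta-b$ is finite on this fiber and vanishes there only at $P$. The function $Q(b)\in F$ takes the value $1$ at $t_0$. It is not identically $1$, since the equation $Q(z)=1$ has finitely many roots. So it is nonconstant. Near $t_0$ we have
$$
\mu=e\,\log|t-t_0|^2\cdot\rho+(\mbox{a real analytic form}),\qquad\rho={\rm Re}\bigl(d\log Q(b)\wedge\ob\bigr),
$$
where $e\geq1$ and $\omega$ is taken on the branch through $P$.

If $\rho=0$, the meromorphic function $d\log Q(b)/\omega$ is real valued on an open set, hence constant. This is impossible, because $d\log Q(b)$ has poles. So $\rho\neq0$. The function $\log|t-t_0|$ is not a quotient of two real analytic germs at $t_0$, as one sees on a general ray. Hence $\mu\neq0$.

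Thus (\ref{pot}) is a nonconstant function of $c$. Every real linear functional on the target of $R$ is the real part of evaluation at some $\omega$. So the image of $R$ spans the target. Moreover (\ref{pot}) takes uncountably many values. Together with Lemma \ref{Rzero} this proves Theorem \ref{T2}. \hfill$\square$

\paragraph{Proof of Corollary \ref{C1}.}
A curve of genus $1,2,3$ or $4$ has gonality $2$ or $3$. Choose ${\rm I}_{b,c}$ which is not potentially Hodge-Tate. The symbol $t^{\otimes(n-3)}\otimes{\rm I}_{b,c}$ is integrable, and by (\ref{dec}) it is not potentially Hodge-Tate either. Both properties survive a dominant pull back. The curves dominating an elliptic curve are dense in $\mathcal M_g(\C)$ by a theorem of Colombo and Pirola \cite{CP}. \hfill$\square$

\subsection{Proof of Theorem \ref{T3}}

Let $W$ be a $\Q$-vector space. Take $\eta=\sum(a\wedge b)\otimes c\in\Lambda^2W\otimes W$ with zero image in $\Lambda^3W$, and put
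\begin{equation}\label{Ieta}
{\rm I}(\eta):=\sum\bigl(a\otimes b\otimes c-b\otimes a\otimes c+c\otimes b\otimes a-c\otimes a\otimes b\bigr).
\end{equation}
This tensor is invariant under reversal of the factors. The assumption on $\eta$ gives
$$
\sum\bigl((a\wedge b)\otimes c+(b\wedge c)\otimes a+(c\wedge a)\otimes b\bigr)=0 .
$$
So wedging the first two factors of ${\rm I}(\eta)$ yields $3\eta$. In particular, if $W=K^*$ and each $a\wedge b$ is a multiple of some $(1-f)\wedge f$, both projections of ${\rm I}(\eta)$ to $K_2$ vanish.

We now use the following result of Goncharov \cite{G1}, based on \cite{B}. For a modular elliptic curve $E$ over $\Q$ there are functions $f_i,g_i\in K^*$ and numbers $n_i\in\Q$ such that $\sum n_i\,(1-f_i)\wedge f_i\wedge g_i=0$ in $\Lambda^3K^*$, and such that for a holomorphic form $\omega\neq0$
\begin{equation}\label{L3}
\sum_in_i\int_{E(\C)}\log|g_i|\,\Bigl(\log|1-f_i|\,d\log|f_i|-\log|f_i|\,d\log|1-f_i|\Bigr)\wedge\ob
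\end{equation}
is a nonzero multiple of $L(E,3)$. Every elliptic curve over $\Q$ is modular \cite{BCDT}, and $L(E,3)\neq0$ by the Euler product.

Take $\eta=\sum n_i\,((1-f_i)\wedge f_i)\otimes g_i$. Since $d\log f\wedge\ob=2\,d\log|f|\wedge\ob$, the number $R({\rm I}(\eta),\omega)$ is $16$ times (\ref{L3}). So it is nonzero, and Lemma \ref{Rzero} applies. \hfill$\square$

\section{Positive results and the rigidity conjecture}

\subsection{Proof of Theorem \ref{T4}}

Let $\mathcal P_r$ be the variation on $U\times U$ whose fiber at $(a,z)$ consists of the functions on homotopy classes of paths from $a$ to $z$ which are killed by the $(r+1)$-st power of the augmentation ideal. It is of geometric origin by Beilinson's construction \cite{DG}. It has a filtration whose quotients are constant variations contained in $H^1(U)^{\otimes j}$, $j\leq r$. We write $\mathcal P_{r,a}$ for its restriction to $\{a\}\times U$.

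In the frame of Section 2.1, the connection of a weakly geometric variation $\cV$ has logarithmic poles at infinity, its residues lower the weight by $2$, and the Hodge filtration is constant. So $\cV$ is a good unipotent variation in the sense of \cite{HZ}. We use two facts about such variations. First, for large $r$ parallel transport is an injective morphism of variations $\cV\to\cV_a\otimes\mathcal P_{r,a}$ \cite{HZ}. Second, the global flat sections span a constant subvariation \cite{SZ}.

\paragraph{Part a).}
Let $\mathcal Q$ be the image of $\cV_a^\vee\otimes\cV\to\mathcal P_{r,a}$. It is a Hodge-Tate variation of geometric origin, and $\cV\subset\cV_a\otimes\mathcal Q$. So the reduced symbols of $\cV$ are linear combinations of those of $\mathcal Q$. Thus both $\overline{\cH}^{\rm g}_n$ and $\overline{\cH}^{\rm wg}_n$ map onto $\bH_n(U)$. It remains to show that both maps are injective.

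Let $\cH$ be either of the two Hopf algebras, with the coproduct $\nu$, and let $\mathcal C\subset\cH$ be the Hopf subalgebra of constant variations. We identify variations with graded right comodules. The fiber at $a$ defines a retraction $\varepsilon:\cH\to\mathcal C$. So the group ${\rm Spec}\,\cH$ is a semidirect product, and
$$
\cH=\mathcal C\otimes\mathcal B,\qquad\mathcal B:=\{h:\ (\varepsilon\otimes{\rm Id})\,\nu(h)=1\otimes h\}.
$$
In particular $\mathcal B\cong\overline{\cH}$. We also have $\nu(\mathcal B)\subset\mathcal B\otimes\cH$.

Let $h\in\mathcal B_n$, $n\geq1$, have zero reduced symbol. By induction on $n$, the image of $\nu_{n-1,1}(h)$ in $\mathcal B_{n-1}\otimes V$ is zero. Consider the variation given by the subcomodule of $\cH$ generated by $h$. The last statement means that the canonical holomorphic section lifting $h$ is flat. So it lies in a constant subvariation. Hence $\nu(h)\in\cH\otimes\mathcal C$. Applying the counit we get $h\in\mathcal C\cap\mathcal B_n=0$.

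\paragraph{Part b).}
The group $H^1(U)$ is now pure of type $(1,1)$. So $\mathcal P_n$ is a Hodge-Tate variation. For ${\rm I}\in\bI_n(U)$, integration of $d\log({\rm I})$ is a section of $F^n\mathcal P_n$ lifting the constant class of ${\rm I}$ in ${\rm gr}^W_{2n}$. Its pairing with a path is the required period.

\paragraph{Part c).}
We need a lemma.

\begin{lemma}\label{K2}
Let $Y$ be smooth and projective with ${\rm CH}_0(Y)=\Z$, and let $K=\C(Y)$. If the tame symbol of $\alpha\in K_2(K)$ along every prime divisor $D\subset Y$ is a constant $c_D$, then $\alpha\in\{\C^*,K^*\}$.
\end{lemma}

{\bf Proof}. Weil reciprocity on a general complete intersection curve $C$ gives $\prod c_D^{\,C\cdot D}=1$. Such curves detect numerical equivalence of divisors, by the Hodge index theorem. The Albanese variety of $Y$ is trivial, so numerical and linear equivalence agree rationally. Hence $\sum D\otimes c_D=\sum{\rm div}(g_j)\otimes c_j$ for some $g_j\in K^*$ and $c_j\in\C^*$. After subtracting an element of $\{\C^*,K^*\}$, we may therefore assume that $\alpha$ is unramified.

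By \cite{BS}, a multiple of the diagonal of $Y$ is the sum of a multiple of $Y\times\{{\rm point}\}$ and a cycle which does not dominate the first factor. Acting on $\alpha$ and restricting to the generic point, we find that $\alpha\in K_2(\C)$. \hfill$\square$

\vskip 2mm
The assumption of c) implies that of b). So $\bI_n\subset\bH_n$ by Lemma \ref{periods}. Conversely, flatness gives $\Omega\wedge\Omega=0$. Thus each element $\sum_\gamma\{u_{\alpha\gamma},u_{\gamma\beta}\}$ is killed by $d\log$, and so has constant tame symbols. By Lemma \ref{K2} the symbols (\ref{sym}) are integrable. Together with a), this completes the proof. \hfill$\square$

\subsection{Proof of Theorem \ref{T5}}

\paragraph{The weight three complex.}
For a field $L$, let $B_2(L)$ be the $\Q$-vector space generated by the elements $\{f\}_2$ modulo the five term relations. Then $B(L)$ is the kernel of
$$
\delta:B_2(L)\to\Lambda^2L^*,\qquad\{f\}_2\mapsto(1-f)\wedge f .
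$$
Following \cite{G2}, we write $\delta$ also for the induced map $B_2(L)\otimes L^*\to\Lambda^3L^*$. Its cokernel is $K_3^M(L)$. Let $H(L)$ be its kernel modulo the elements $\{f\}_2\otimes f$. A discrete valuation with residue field $\kappa$ defines a residue $H(L)\to B(\kappa)$. It sends $\{f\}_2\otimes g$ to ${\rm ord}(g)\{\bar f\}_2$, with the convention $\{0\}_2=\{1\}_2=\{\infty\}_2=0$.

Suslin \cite{Su} proved that $B(L(t))=B(L)$. Rudenko \cite{R} proved that the sequence
\begin{equation}\label{Rud}
0\longrightarrow H(L)\longrightarrow H(L(t))\longrightarrow\bigoplus_\pi B(L[t]/\pi)\longrightarrow0
\end{equation}
is exact, where $\pi$ runs over the monic irreducible polynomials.

\begin{lemma}\label{const}
Let $L/\C$ be a function field. If $\xi\in B_2(L)$ and $\delta\xi\in\C^*\wedge L^*$, then $\xi\in B(L)+B_2(\C)$.
\end{lemma}

{\bf Proof}. Write $\delta\xi=\lambda+\sum c_i\wedge g_i$, where $\lambda\in\Lambda^2\C^*$, $c_i\in\C^*$, and the $g_i$ are independent modulo constants. This element vanishes in $K_2(L)$. Its tame symbols on a normal projective model show that all $c_i$ are trivial. By specialization $\lambda$ vanishes in $K_2(\C)$, so $\lambda\in\delta B_2(\C)$. \hfill$\square$

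\vskip 2mm
Now let $K=\C(x_1,\dots,x_m)$ and $V=K^*/\C^*$. Let $T\subset\Lambda^2V$ be the span of the elements $(1-f)\wedge f$. By Lemma \ref{const} and Suslin's theorem, $T=B_2(K)/B_2(\C)$. Put
$$
Z:={\rm Ker}\,(T\otimes V\to\Lambda^3V).
$$
The map $a\otimes b\otimes c\mapsto(a\wedge b)\otimes c-(b\wedge c)\otimes a$ sends $\bI_3(K)$ to $Z$. It is onto, since it takes the symbol (\ref{Ieta}) to $6\eta$. Its kernel on $V^{\otimes3}$ is the span of the shuffle products. The integrable symbols form a Hopf subalgebra of the shuffle algebra \cite[Lemma 3.3]{G}, and an inclusion of connected graded commutative Hopf algebras over $\Q$ is injective on indecomposables. Hence $Z$ is the quotient of $\bI_3(K)$ by the products of shorter integrable symbols.

So condition i) says that $Z$ is spanned by the elements $((1-f)\wedge f)\otimes f$.

\paragraph{i) implies ii).}
Write $L=F[x_m]/\pi$ with $F=\C(x_1,\dots,x_{m-1})$. Let $\xi\in B(L)$. By (\ref{Rud}) it is the residue at $\pi$ of some $\eta\in B_2(K)\otimes K^*$ with $\delta\eta=0$. The image of $\eta$ in $T\otimes V$ lies in $Z$. By i), after subtracting elements $\{f\}_2\otimes f$ we get
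$$
\eta\in B_2(\C)\otimes K^*+B_2(K)\otimes\C^* .
$$
The residue of such an element comes from $B_2(\C)$. Since $\delta\xi=0$, it follows that $\xi\in B(\C)$.

\paragraph{ii) implies i).}
Lift an element of $Z$ to $\eta\in B_2(K)\otimes K^*$. We are free to change $\eta$ by elements of $B_2(\C)\otimes K^*$ and $B_2(K)\otimes\C^*$. We first use this freedom to make $\delta\eta=0$.

We have $\delta\eta=\sum c_i\wedge\alpha_i$ with independent $c_i\in\C^*$ and $\alpha_i\in\Lambda^2K^*$. This element vanishes in $K_3^M(K)$. Take its residue along a prime divisor $D\subset\PP^m$, and then the tame symbols on the normalization of $D$. We find that the tame symbol of each $\alpha_i$ along $D$ has zero divisor, so it is constant. By Lemma \ref{K2}, $\alpha_i\in\delta B_2(K)+\C^*\wedge K^*$. Changing $\eta$ by an element of $B_2(K)\otimes\C^*$, we get
$$
\delta\eta=\lambda+\sum\beta_j\wedge g_j,\qquad\lambda\in\Lambda^3\C^*,\quad\beta_j\in\Lambda^2\C^*,
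$$
where the $g_j$ are independent modulo constants. Residues and specialization show that the $\beta_j$ vanish in $K_2(\C)$, and then that $\lambda$ vanishes in $K_3^M(\C)$. A further change by an element of $B_2(\C)\otimes K^*$ gives $\delta\eta=0$.

By ii), the residue of $\eta$ along each irreducible hypersurface $\{g=0\}\subset\mathbb A^m$ is an element $\xi_g\in B(\C)$. Subtracting $\sum\xi_g\otimes g$, we make all these residues zero. By (\ref{Rud}) the class of $\eta$ then comes from $H(\C(x_1,\dots,x_{m-1}))$. Its residues on $\mathbb A^{m-1}$ vanish as well, since $B(\kappa)\to B(\kappa(x_m))$ is injective. Continuing in this way, we see that the class comes from $H(\C)$. So modulo constants $\eta$ is a combination of the elements $\{f\}_2\otimes f$. This completes the proof of Theorem \ref{T5}. \hfill$\square$

\end{document}
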